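# Collinear order and spin reorientation in ferro-antiferromagnetic bilayers: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflection positivity is used to study coupled ferro/antiferromagnetic (FM/AFM) films of classical Heisenberg spins in the thermodynamic limit. For a sufficiently stiff ferromagnet, with a flat or a stepped interface, we prove that there is a range above the Néel temperature in which both films are ordered and exactly collinear. With a stepped interface a further mirror symmetry is broken at low temperature, so the reorientation is a phase transition. For arbitrary bulk couplings we also find the reorientation exactly in the limit of weak interfacial exchange. The angle between the two order parameters obeys $\cos\theta=\min(1,T/T_R)$, with an explicit $T_R$ proportional to that exchange.

## Introduction

Exchange across an FM/AFM interface changes the ordering of both films. In Fe₃O₄/CoO, AFM order survives above the Néel temperature [1], while perpendicular alignment of the two materials sets in only below the AFM ordering temperature [2].

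Perpendicular coupling at a compensated interface is usually explained by energy minimization [3]. Tsai, Landau and Schulthess [4] simulated a Heisenberg bilayer and found collinear order above the Néel temperature. With a stepped interface they saw a switch to perpendicular order on cooling. They left the thermodynamic limit aside. Reorientation has also been found in approximate theories, for instance through competition with an in-plane anisotropy of the ferromagnet [5]. The closest rigorous results that we know establish low-temperature transverse order for XY spins in a prescribed alternating or random field [6].

In this paper we prove that the model of Ref. [4] has two distinct ordered phases when the FM exchange is large. We then derive the reorientation angle and temperature when the interfacial exchange is small. In that limit the rotation is caused by unequal thermal fluctuations of the spins near the steps. That inequivalent boundary sites acquire different thermal moments was noted by Belashchenko [7] for magnetoelectric antiferromagnets. Our use of chessboard estimates to select a direction follows Biskup, Chayes and Nussinov [8].

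## Model and Methods

We use integer coordinates $(x,y,l)$ on a BCC slab, so that neighbors differ by $(\pm1,\pm1,\pm1)$. Layers $1,\dots,d$ are AFM. For a flat interface the remaining layers are FM. For a stepped one, layer $d+1$ instead consists of stripes along $y$, each $w$ sites wide and alternately AFM and FM. Each film has at least two complete layers.

We set $k_B=1$, $\beta=1/T$ and $J_A=-1$, and write $K=K_A>0$, $D=-K_F>0$ and $\varepsilon=-J_I>0$. In terms of unit FM spins $\mathbf S_r$ and staggered AFM spins $\boldsymbol\tau_a=(-1)^{d+1-l}\mathbf S_a$, the Hamiltonian is $H=H_F+H_A+H_I$, with

$$
\begin{aligned}
H_F&=J_F\sum_{\langle r,r'\rangle}(1-\mathbf S_r\cdot\mathbf S_{r'})+D\sum_r(S_r^z)^2,\\
H_A&=\sum_{\langle a,a'\rangle}(1-\boldsymbol\tau_a\cdot\boldsymbol\tau_{a'})+K\sum_a[1-(\tau_a^y)^2],\\
H_I&=-\varepsilon\sum_{b=\langle a,r\rangle}\sigma_b\,\boldsymbol\tau_a\cdot\mathbf S_r .
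\end{aligned}\tag{1}
$$

Here $\sigma_b=1$ if $a$ is in layer $d$, and $\sigma_b=-1$ if it is in layer $d+1$. At any site, $h$ denotes the sum of $\sigma_b$ over its interfacial bonds. The simulations [4] used $J_F=5$, $D=1/2$, $K=\varepsilon=1$, $w=6$ and $d=12$.

The order parameters $M_\alpha$ and $M^s_\alpha$ are the mean squares of the film averages of $S^\alpha$ and $\tau^\alpha$. They are evaluated in the infinite-area limit, along any convergent subsequence of periodic systems. This limit is always taken first. We then consider two regimes:

- **Stiff limit:** $J_F\to\infty$, with $D/J_F$, $T$ and the other couplings fixed.
- **Weak-coupling limit:** $\varepsilon\to0$, with $t=T/\varepsilon$ and the other couplings fixed.

Positive constants $c,C$ are independent of the area and of the limiting parameter. We write $\mathbf S=(\sqrt{1-z^2}\sin\theta,\sqrt{1-z^2}\cos\theta,z)$, so that the surface measure is $d\theta\,dz$.

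*Chessboard estimates.* The planes through the stripe centers and the planes of integer $y$ are mirror planes that no bond crosses. They cut the system into $N$ reflected copies of the *cell* $0\le x\le2w$, $0\le y\le1$. We use the same cells for a flat interface. Single-site terms are shared equally among the cells containing the site. A stepped cell has $w$ interfacial bonds of each sign. A *block* consists of $B\times B$ cells, and $B$ and $\sqrt N$ are powers of two.

The Gibbs measure is reflection positive in these planes. For a function $g\ge0$ on a cell or block, let $\vartheta_ig$ be its $n$ reflected copies and put $\|g\|=\langle\prod_i\vartheta_ig\rangle^{1/n}$. This quantity is monotone and subadditive, and for distinct cells or blocks [9]

$$
\Big\langle\prod_i\vartheta_ig_i\Big\rangle\le\prod_i\|g_i\|.\tag{2}
$$

In particular, the block norm of a product of cell functions is at most the product of their cell norms. Events are identified with their indicators.

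We use the Peierls argument in the following form [8,9]. Suppose that each block is either bad or of one of finitely many types, and that adjacent blocks which are not bad have the same type. Then any two blocks have a common type with probability tending to one as $\|\text{bad}\|\to0$, uniformly in their separation and in $N$.

*Local fluctuations.* Let $E_i$ be the share of cell $i$ in $H_F$ (stiff limit) or in $H_F+H_A$ (weak-coupling limit). In the latter case we also need the Hamiltonians

$$
H_F+H_A+\lambda H_I+\varepsilon^2\sum_iW(\mathbf S_i,\boldsymbol\tau_i),\qquad 0\le\lambda\le1.\tag{3}
$$

Here $\mathbf S_i,\boldsymbol\tau_i$ are the reflected copies of two marked spins of the cell, and $W$ has bounded $C^1$ norm. These Hamiltonians are also reflection positive. On an oriented FM bond $b$ define the current $j_b=\sqrt{1-z^2}\sqrt{1-z'^2}\sin(\theta'-\theta)$.

**Lemma 1.** *In both limits $\|e^{\beta E_i/2}\|\le C$. In the weak-coupling limit, for real weights $\rho_b$ on the FM bonds of a cell, there is a cell function $I_\rho$, linear in $\rho$, such that*

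$$
I_\rho=\sum_b\rho_bj_b+O(|\rho|E_i^{3/2}),\qquad \|e^{\beta I_\rho}\|\le e^{C\beta(|\rho|^2+\varepsilon|\rho|)}.\tag{4}
$$

*The weak-coupling bounds hold uniformly for (3).*

*Proof.* The terms of $\beta H$ omitted from $\beta\sum E_i$ are $O(N)$. It therefore suffices to compare the partition functions of $\sum E_i$ at $\beta/2$ and at $\beta$. Let $n$ be the number of spins involved. Keeping only a spanning tree of each film bounds the first above by $(C/\beta J_F)^{n-2}$. Restricting all spins to within $(\beta J_F)^{-1/2}$ of $\hat{\mathbf y}$ bounds the second below by $(c/\beta J_F)^n$. The $N$th root of the ratio is bounded for large $N$.

Let $J_F\nabla u$, with $u$ of mean zero, be the orthogonal projection of $\rho$ onto gradients on the FM graph of the cell. Set $I_\rho=J_F\sum_b(\nabla u)_bj_b$. The remainder of $\rho$ is a combination of cycles, and the sum of $j_b$ around a cycle is $O(E_i^{3/2})$.

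Now extend $u$ by reflection and substitute $\theta_r\to\theta_r-u_r$ in the partition function. This leaves its value unchanged, while the energy changes by $-\sum_i\vartheta_iI_\rho+O(N|\rho|^2+N\varepsilon|\rho|)$. This proves (4). ∎

Choose $B$ within a factor of two of $J_F^{1/4}$ in the stiff limit, and of $T^{-3/4}$ in the weak-coupling limit. Call a block *aligned* if all its FM spins are within $\delta$ of one in-plane unit vector. In the weak-coupling limit we also require all its $\boldsymbol\tau_a$ to be within $\delta$ of $\hat{\mathbf y}$, or all within $\delta$ of $-\hat{\mathbf y}$.

**Lemma 2.** *For fixed $\delta>0$, $\|\text{not aligned}\|$ is at most $e^{-c\sqrt{J_F}}$ in the stiff limit and tends to zero in the weak-coupling limit. The same holds with $H_I$ removed.*

*Proof.* In the stiff limit, a block that is not aligned contains a cell with $E_i\ge c\delta^2J_F/B^2$. Lemma 1 and subadditivity give the bound.

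In the weak-coupling limit, the event that some $E_i$ exceeds $T^{0.9}$ has norm at most $CB^2\exp(-T^{-0.1}/2)$. Outside this event only the FM angles remain to be controlled.

Join two FM sites of the block by a path of $O(B)$ bonds, and let $\rho_i$ be the indicator of its part in cell $i$. Their angles differ, modulo $2\pi$, by $\sum_iI_{\rho_i}+O(BT^{1.35})$. Applying (4) to $\pm T^{7/8}\rho_i$ shows that the event $|\sum_iI_{\rho_i}|>\delta/2$ has norm at most $C\exp(-\delta T^{-1/8}/2)$. There are only $O(B^4)$ pairs of sites. ∎

Let $\langle\cdot\rangle_0$ refer to the decoupled films. Let $\mathcal A_{\mathbf n}$ be the event that all FM spins of a block are within $2\delta$ of a given in-plane $\mathbf n$. At weak coupling we also require its AFM spins to be within $\delta$ of a given one of $\pm\hat{\mathbf y}$. Lemma 2 and the symmetries of the decoupled films give $\langle\mathcal A_{\mathbf n}\rangle_0\ge c\delta$. Hence, by (2),

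$$
\langle\mathcal A_{\mathbf n}\text{ in every block}\rangle_0\ge(c\delta)^{N/B^2}.\tag{5}
$$

## Results

We begin with the existence of two ordered phases.

**Theorem 1.** *Fix $K$, $\varepsilon$, $D/J_F$ and the geometry. There are $0<T_0<T_1$, with the free AFM film paramagnetic for $T\ge T_1$, such that the following hold on any compact temperature interval in the stated range once $J_F$ is large enough.*

*(a) For $T\ge T_1$ and either interface, $M_y>0$ and $M_y^s>0$, while*
$$M_x=M_z=M_x^s=M_z^s=0.$$
*The correlations of $S^x$ and of $S^z$ decay exponentially.*

*(b) For $0<T\le T_0$ and a stepped interface, $M_x>1-\eta$, provided $\varepsilon$ is small enough for the given $\eta>0$. For $K=1$, $w=6$ and $d=12$, we have $M_x>0$ for every $0<\varepsilon\le1$.*

Thus, for a single Hamiltonian, $M_x$ is positive on one temperature interval and vanishes identically on another, where the films are still ordered. The reorientation cannot be a smooth crossover.

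*Selection of a direction.* Let $U(\mathbf S)$ be the free energy of $H_A+H_I$ for a given FM configuration. Let $F(\theta)$ be the limit of $U/N$ when all FM spins equal $\mathbf n_\theta=(\sin\theta,\cos\theta,0)$.

If $\mathcal A_{\mathbf n_\theta}$ holds in every block, then $U/N=F(\theta)+O(\delta)$. Bounding the partition function below by (5) at a minimizer of $F$, we get

$$
\|\mathcal A_{\mathbf n_\theta}\|\le\frac C\delta\,e^{-\beta B^2[F(\theta)-\min F-C\delta]}.
$$

Cover the circle by finitely many such events and use Lemma 2. For any neighborhood $\mathcal N$ of the minimizing directions,

$$
\|\text{not aligned, or some FM spin outside }\mathcal N\|\le p:=e^{-c\sqrt{J_F}}.\tag{6}
$$

The estimates are uniform on compact temperature intervals because $F$ is jointly continuous in $\theta$ and $T$.

*Proof of (b).* Let $e(\theta)$ be the minimum of the cell's share of $H_A+H_I$ at $\mathbf S\equiv\mathbf n_\theta$. Reflections of a cell minimizer give a ground state, so $F\to e$ uniformly as $T\to0$.

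Suppose that all minimizers of $e$ satisfy $|\sin\theta|>m>0$. The same then holds for $F$ at low $T$. Equation (6) and the Peierls argument, with the sign of $S^x$ as the type, give $M_x\ge m^2-o(1)$. It remains to locate the minimizers of $e$.

At $\varepsilon=0$ the cell minimizers $\boldsymbol\tau\equiv\pm\hat{\mathbf y}$ are nondegenerate. Since $\sum\sigma_b=0$, the implicit function theorem gives $e(\theta)=-c\,\varepsilon^2\sin^2\theta+O(\varepsilon^3)$. This proves the first claim.

For the second claim it suffices to show that $e(\pi/2)<e(0)=e(\pi)$. Give each AFM bond one eighth of the anisotropy energy of each endpoint. This uses no more than the cell's share. Put $\tau^y=\cos\psi$ with $0\le\psi\le\pi$, and let $u=\sin\frac{\psi+\psi'}2$ and $v=|\sin\frac{\psi-\psi'}2|$. The bond then has energy at least

$$
2v^2+\tfrac14(u^2-v^2)\ge\tfrac{\sqrt7}2uv\ge0.66\,|\tau^y-\tau'^y|.
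$$

Project the cell onto the $(x,l)$ plane. Each unit square contains one bond as a diagonal, and bonds in adjacent squares share a site. Label the squares by their lower left corners. For $k=0,\dots,5$, follow the squares down column $k$ from row 12 to row $6+k$, across to column $11-k$, and up to row 11.

These six strings are disjoint. Each joins the AFM end of a bond with $\sigma=-1$ to that of a bond with $\sigma=1$, and together they use all twelve interfacial bonds. Summing the bond inequality along them gives

$$
e(0)\ge-12\max(0,\varepsilon-0.66).\tag{7}
$$

At $\theta=\pi/2$ the configuration $\boldsymbol\tau\equiv\hat{\mathbf y}$ has zero energy and is not stationary. Hence $e(\pi/2)<0$, which settles $\varepsilon\le0.66$.

For larger $\varepsilon$ use the trial state $\boldsymbol\tau=(\sin\psi,\cos\psi,0)$, with $\psi=0$ except at these sites:

| Layer | $x$ | $\psi$ |
|---|---|---|
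| 13 | 1, 3, 5 | $-45^\circ$ |
| 12 | 0, 2, 4 | $-15^\circ$ |
| 12 | 8, 10, 12 | $45^\circ$ |
| 11 | 7, 9, 11 | $15^\circ$ |

Its energy is

$$
12(1-\cos15^\circ)+10(1-\cos30^\circ)+(1-\cos45^\circ)+\tfrac{11}4\big(\sin^215^\circ+\tfrac12\big)-\tfrac{11}{\sqrt2}\,\varepsilon .
$$

This is less than $3.61-7.77\varepsilon$, which lies below the right side of (7) for $0.66\le\varepsilon\le1$. ∎

*Proof of (a): order along $y$.* For large $T$, the high-temperature cluster expansion of the AFM [10] converges uniformly for complex fields with $|S_r^\alpha|\le2$. It gives exponential decay of conditional AFM covariances and uniformly convergent local expansions of conditional expectations. With Cauchy's estimates it also gives

$$
U=\sum_XU_X,\qquad \sum_{X\ni r}e^{\operatorname{diam}X}\|U_X\|_{C^3}\le C.\tag{8}
$$

Here $U_X$ depends on the FM spins in $X$ and is invariant under global reversal of any Cartesian component.

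The first term that depends on $\theta$ has two interfacial factors and one anisotropy factor at the same site. On the uniform sphere, $\operatorname{Cov}((\mathbf n\cdot\boldsymbol\tau)^2,(\tau^y)^2)=\frac2{15}[(n^y)^2-\frac13]$. Let $[\cdot]_A$ and $[\cdot]_F$ denote sums per cell over the two films. Then

$$
F(\theta)=\text{const}-\tfrac1{15}\beta^2K\varepsilon^2[h^2]_A\cos^2\theta+O(\beta^3),
$$

with the remainder bounded in $C^2$. By symmetry, $0$ and $\pi$ are stationary points. For large $T$ they are therefore the only minimizers, and $F''(0)>0$. Equation (6) and the Peierls argument give $M_y\to1$ as $J_F\to\infty$.

At $\mathbf S\equiv\hat{\mathbf y}$, the staggered moment per cell of a flat interface is $2w\beta\varepsilon/3+O(\beta^2)$. For a stepped interface $[h]_A=0$, and the moment is

$$
\tfrac19\beta^2\varepsilon\,[h\deg]_A+O(\beta^3)=\tfrac29\beta^2\varepsilon+O(\beta^3).
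$$

Indeed, the number $\deg$ of AFM neighbors is four at every interfacial site except at the foot of a step, where it is six. Both moments are nonzero for large $T$. Since conditional AFM expectations are uniformly approximated by continuous local functions, $M_y^s>0$ for large $J_F$.

*Proof of (a): absence of transverse order.* We treat the $x$ component. The argument for $z$ is identical.

Label an FM site $+$ if $|\theta|,|z|<\delta$, label it $-$ if $|\theta-\pi|,|z|<\delta$, and label it $0$ otherwise. Call a block bad unless its labels are all $+$ or all $-$. By (6), $\|\text{bad}\|\le p$.

Let $g,g'$ be bounded local FM observables that are odd under $S^x\to-S^x$, with supports a distance $L$ apart. Let $\Gamma$ consist of these supports, the sites labeled $0$, and both ends of every bond with unequal labels. Outside the supports, $\Gamma$ is covered by bad blocks.

Condition on all labels, and on the spins in $\Gamma$ except for the signs $s_r$ of $S^x_r$. The remaining *free* spins range over boxes in $(\theta,z)$. Let $e^{\Psi(s)}$ be the integral of $e^{-\beta(H_F+U)}$ over them. Extend $\Psi$ to $s\in[-1,1]^\Gamma$ by using $s_r|S_r^x|$ as the $x$ component. Then $\Psi(-s)=\Psi(s)$.

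*Step 1: convexity.* Let $(\xi,\zeta)$ be a variation of the free variables $(\theta,z)$, extended by zero to $\Gamma$. Put $\mathcal D=\sum_b(\nabla\xi)_b^2+\sum_r\zeta_r^2$.

A bond between free spins, together with a share of the hard-axis energy, is a function of $(\theta-\theta',z,z')$ with positive definite Hessian at zero. A bond from a free spin to $\Gamma$ joins equal labels and is strictly convex in the free variables. Thus $\operatorname{Hess}H_F\ge cJ_F\mathcal D$ for small $\delta$.

Next replace each $\operatorname{Hess}U_X$ by its value at $\mathbf S\equiv\hat{\mathbf y}$, which equals its value at $-\hat{\mathbf y}$. Sets $X$ carrying a single nonzero label contribute a total error of at most $C\delta\sum(\xi^2+\zeta^2)$. In any other $X$, each site $r$ is joined to $\Gamma$ by a path of length $\ell\le C\operatorname{diam}X$. Hence $\xi_r^2\le\ell\sum_{\rm path}(\nabla\xi)^2$, and by (8) these sets contribute at most $C\mathcal D$.

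Finally, assign the sets $X$ periodically to nearby lattice periods, each made of four cells. Drop $\zeta$, and replace $\xi$ on $X$ by its value at a fixed site of that period. By (8), the error is at most $C(\mathcal D\sum\xi^2)^{1/2}+C\mathcal D$. What remains is $4F''(0)\xi^2$ per period, up to corrections vanishing as $N\to\infty$. Consequently, for small fixed $\delta$,

$$
\operatorname{Hess}U\ge c\sum\xi^2-C\mathcal D.
$$

For large $J_F$, the Hessian of $\beta(H_F+U)$ is therefore at least some $\mu>0$, uniformly in $J_F$, in $s$ and in the conditioning.

*Step 2: decay of the interaction between signs.* We use a Helffer–Sjöstrand argument [11]. The Hessian entries are bounded by $CJ_Fe^{-c|r-r'|}$. Fix $r'$ and put $\omega_r=e^{\nu|r-r'|}$, with $\nu=c/J_F$ small. Conjugation by $\omega$ then changes the Hessian by at most $\mu/2$ in operator norm.

Consider two Langevin trajectories driven by the same noise and reflected at the walls of the boxes. Reflection cannot increase the difference in any coordinate. Their difference therefore contracts at rate $\mu/2$ in the Euclidean norm weighted by $\omega^{-1}$. With $P_u$ the Langevin semigroup,

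$$
|\operatorname{Cov}(f,f')|=\Big|\int_0^\infty\langle\nabla f\cdot\nabla P_uf'\rangle\,du\Big|\le\frac2\mu\sup|\omega^{-1}\nabla f|\,\sup|\omega\nabla f'|.
$$

A mixed derivative of $\Psi$ is the covariance of two first derivatives of $\beta(H_F+U)$, minus the mean of its mixed derivative. Thus

$$
|\partial_{s_r}\partial_{s_{r'}}\Psi|\le CJ_F^2e^{-\nu|r-r'|}.\tag{9}
$$

*Step 3: cluster flips.* Order the sites of $\Gamma$. Let $\psi_{r,k}$ be the change in $\Psi$ when $s_r$ is switched on from zero, with only the earlier sites within distance $k$ of $r$ switched on. Put $V_{r,k}=\psi_{r,k}-\psi_{r,k-1}$. For signs $s_r=\pm1$, evenness makes $\psi_{r,0}$ constant, so

$$
\Psi=\text{const}+\sum_{r\in\Gamma}\sum_{k\ge1}V_{r,k}.
$$

Each $V_{r,k}$ is even and depends only on the ball of radius $k$ about $r$. By (9), $|V_{r,k}|\le v_k:=CkJ_F^2e^{-\nu k}$.

As in the Edwards–Sokal construction [12], write $e^{V_{r,k}+v_k}=1+(e^{V_{r,k}+v_k}-1)$, and call the ball *active* if the second term is chosen. Given the signs, balls are active independently, with probabilities at most $2v_k$. Given the active balls, reversing all signs in one connected cluster preserves the weight; a site in no active ball is its own cluster. Hence $|\langle gg'\rangle|$ is at most a constant times the probability that a chain of active balls joins the two supports.

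Assign each site of $\Gamma$ to a block containing it, a bad one if possible. Give each block the largest active radius among its sites. These radii are conditionally independent, and each equals $k$ with probability at most $J_F^Ce^{-\nu k/2}$.

A connecting chain yields distinct blocks with radii $k_1,\dots,k_n$ and successive distances at most $k_i+k_{i+1}$. The first and last lie within $k_1$ and $k_n$ of the supports. All but a bounded number of the blocks are bad, and $L\le2\sum k_i+CnB$. Apply (2) and sum over radii and positions, using $\nu B\le1$. This gives

$$
|\langle gg'\rangle|\le C(J_F,g,g')\,e^{-\nu L/8}\sum_{n\ge1}(pJ_F^C)^n,
$$

with a prefactor independent of $L$. The series converges for large $J_F$, since $p=e^{-c\sqrt{J_F}}$.

The correlations of $S^x$ therefore decay exponentially, and $M_x=0$. The conditional mean of $\tau_a^x$ is a uniform limit of odd local FM observables, and conditional AFM covariances decay. Hence $M_x^s=0$ as well. ∎

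We now turn to the dependence on the interfacial coupling, for a stepped interface and **any** $J_F,D,K>0$. Let $(\Delta v)_r=\sum_{r'\sim r}(v_r-v_{r'})$ be the graph Laplacian of either film. Define:

- $G=(\Delta+2K)^{-1}$ on the AFM and $G'=(J_F\Delta+2D)^{-1}$ on the FM;
- $\varphi$, the periodic mean-zero solution of $J_F\Delta\varphi=h$ on the FM, which exists because $[h]_F=0$;
- $R_b$, the effective resistance across bond $b$ in the infinite FM film made of unit resistors.

From these we form

$$
\begin{aligned}
\chi&=[h\,Gh]_A+[h\varphi]_F>0,\\
\gamma&=-[h_aG_{aa}]_A-\tfrac12[h_rG'_{rr}]_F-\Big[\varphi_r\Big(1-\tfrac12\sum_{b\ni r}R_b\Big)\Big]_F .
\end{aligned}\tag{10}
$$

Here $\chi$ measures the canting response, and $\gamma T$ is the net interfacial coupling left by thermal fluctuations.

**Theorem 2.** *In the weak-coupling limit, for every $t>0$,*

$$
M_y^s\to1,\qquad M_y\to\cos^2\theta,\qquad M_x\to\sin^2\theta,
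$$

*where*

$$
\cos\theta=\min\Big(1,\frac T{T_R}\Big),\qquad T_R=\frac{\chi}{|\gamma|}\,|J_I|,\tag{11}
$$

*and $T_R=\infty$ if $\gamma=0$. For $K=1$, $w=6$, $d=12$ and any fixed $D/J_F$, there is at most one $J_F$ with $\gamma=0$.*

The proof rests on an estimate of the interfacial energy. Put $q=\tau_i^yS_i^y$, $Q=\langle q\rangle$ and $P=\langle(S_i^x)^2\rangle$. By reflection symmetry these averages do not depend on the cell.

**Lemma 3.** *Uniformly for the Hamiltonians (3),*

$$
\frac1N\sum_b\sigma_b\langle\boldsymbol\tau_a\cdot\mathbf S_r\rangle=T\gamma Q+\lambda\varepsilon\chi P+o(T).\tag{12}
$$

*Proof.* Random error terms below are bounded in every $L^n$, $n<\infty$. By Lemma 1, $\tau^x$, $\tau^z$, $S^z$ and differences of neighboring spins within a film are $O(T^{1/2})$. Nearby $\tau^y$ have a common sign $s$, except with probability $O(e^{-c/T})$. In a term of order $T$, moving a factor of order one through a distance $\ell$ therefore costs $O(\ell T^{3/2})$. Such errors are summable against $G$ and $G'$, which decay exponentially.

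We use local Ward identities [13]. For a tangent vector field $X$, integration by parts gives

$$
\langle g\,XH\rangle=T\langle Xg+g\operatorname{div}X\rangle,\tag{13}
$$

where $H$ now denotes (3). The term $W$ contributes only $O(T^2)$.

*AFM fluctuations.* For $\alpha=x,z$ take $X=\tau^y(\tau^y\partial_\alpha-\tau^\alpha\partial_y)$ at a site $a'$. Then $\operatorname{div}X=O(T^{1/2})$ and

$$
XH=(G^{-1}\tau^\alpha)_{a'}-\lambda\varepsilon\sum_{b=\langle a',r'\rangle}\sigma_bS_{r'}^\alpha+O(T^{3/2}).
$$

Use (13) with $g=S_r^\alpha$ and with $g=q\tau_a^\alpha$, multiply by $G_{aa'}$, and sum over $a'$. Up to $O(T^{3/2})$,

$$
\langle\tau_a^xS_r^x\rangle=\lambda\varepsilon(Gh)_aP,\qquad\langle\tau_a^zS_r^z\rangle=0,\qquad\langle q(\tau_a^\alpha)^2\rangle=TG_{aa}Q.
$$

Also $\tau_a^yS_r^y=sS_r^y-\frac12q[(\tau_a^x)^2+(\tau_a^z)^2]+O(T^{3/2})$. With $m_r=\langle sS_r^y\rangle$, the left side of (12) is thus

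$$
\lambda\varepsilon[h\,Gh]_AP-T[h_aG_{aa}]_AQ+[\varphi\,J_F\Delta m]_F+O(T^{3/2}).\tag{14}
$$

*FM fluctuations.* The same argument, with $X$ the spherical gradient of $S^z$, gives

$$
\langle qS_r^zS_{r'}^z\rangle=TG'_{rr'}Q+O(T^{3/2}).\tag{15}
$$

The in-plane mode is massless and needs a separate argument. The FM graph is recurrent. Its square-summable bond flows therefore split orthogonally into the closure of gradients of finitely supported functions and the closure of finite cycles. The gradient part of the indicator $1_b$ takes the value $R_b$ on $b$ [14].

For any $\eta>0$ we can thus write $1_b=\nabla u+\text{cycles}+\rho$, with all terms finitely supported, $|\rho|\le\eta$ and $|(\nabla u)_b-R_b|\le\eta$. Pair this decomposition with the currents.

- The cycles contribute $O(T^{3/2})$.
- By (2) and (4), applied to $\pm\sqrt T\rho/\eta$, the sum $\sum\rho j$ has $L^2$ norm at most $C\eta\sqrt T$ for small $T$.
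- Equation (13) with $X=\sum u_r\partial_{\theta_r}$ and $g=qj_b$ gives $J_F\langle qj_b\sum(\nabla u)j\rangle=T(\nabla u)_bQ+O(T^{3/2})$.

Letting $T\to0$ and then $\eta\to0$, we obtain

$$
J_F\langle qj_b^2\rangle=TR_bQ+o(T).\tag{16}
$$

*The FM moment.* Let $X$ be the spherical gradient of $S_r^y$, whose divergence is $-2S_r^y$, and take $g=s$. Since $\mathbf S_r\cdot(\Delta\mathbf S)_r=\frac12\sum_{r'\sim r}|\mathbf S_r-\mathbf S_{r'}|^2$, (13) becomes

$$
J_F(\Delta m)_r=\Big\langle q\Big[\frac{J_F}2\sum_{r'\sim r}|\mathbf S_r-\mathbf S_{r'}|^2+2D(S_r^z)^2-2T\Big]\Big\rangle+\lambda\varepsilon h_rP+O(T^{3/2}).
$$

Now $|\mathbf S_r-\mathbf S_{r'}|^2=j_b^2+(S_r^z-S_{r'}^z)^2+O(T^2)$. Inserting (15) and (16), and using $(J_F\Delta+2D)G'=1$, gives

$$
J_F(\Delta m)_r=-TQ\Big[1-\tfrac12\sum_{b\ni r}R_b+\tfrac12J_F(\Delta\operatorname{diag}G')_r\Big]+\lambda\varepsilon h_rP+o(T).
$$

Substitution in (14) and summation by parts yield (12). ∎

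*Proof of Theorem 2.* Define

$$
\Phi_\lambda(\mathbf S,\boldsymbol\tau)=\lambda t\gamma\,\tau^yS^y+\tfrac12\lambda^2\chi(S^x)^2,
$$

and let $Z_\lambda[W]$ be the partition function of (3). For fixed $V$, Lemma 3 shows that the two leading terms in the derivative of $\ln Z_\lambda[\Phi_\lambda+V]$ cancel, leaving $o(\varepsilon)N$. Integrating over $\lambda$ with $V=0$ and with $V=-\Phi_1$, we find for the original model (1)

$$
\big\langle e^{-\beta\varepsilon^2\sum_i\Phi_1}\big\rangle=\frac{Z_1[\Phi_1]}{Z_1[0]}=\frac{e^{o(\varepsilon)N}}{\big\langle e^{\beta\varepsilon^2\sum_i\Phi_1}\big\rangle_0}.
$$

Let $\Phi_*$ be the maximum of $\Phi_1$ over in-plane $\mathbf S$ and $\boldsymbol\tau=\pm\hat{\mathbf y}$. We have $\beta\varepsilon^2=\varepsilon/t$ and $B^{-2}=o(\varepsilon)$. Since $\delta$ is arbitrary, (5) bounds the denominator below by $\exp\{N[\varepsilon\Phi_*/t-o(\varepsilon)]\}$. For each $\eta>0$, Markov's inequality then gives

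$$
\|\Phi_1\le\Phi_*-\eta\text{ in every cell of the block}\|\le e^{-\varepsilon B^2\eta/2t}\to0.
$$

Combine this with Lemma 2, taking $\delta$ small. Outside an event of vanishing norm, all spins of a block lie arbitrarily close to a single maximizer of $\Phi_1$. There are finitely many maximizers, so the Peierls argument makes this maximizer common to distant blocks.

For $\boldsymbol\tau=\pm\hat{\mathbf y}$ and in-plane $\mathbf S$, we have $\Phi_1=t\gamma q+\frac12\chi(1-q^2)$. Its maximum over $|q|\le1$ is at $|q|=\min(1,t|\gamma|/\chi)$. This proves (11).

At fixed $D/J_F$, the last two terms of $\gamma$ in (10) are proportional to $1/J_F$. For the final assertion it therefore suffices to show that $\gamma_A=-[h_aG_{aa}]_A$ is positive.

Let $g_d$ be the surface value of $G_{aa}$ for a flat film of $d$ layers. The formula $1/G_{aa}=\min\{v\cdot G^{-1}v:v_a=1\}$ shows that $G_{aa}\ge g_{13}$ on the upper terrace and $G_{aa}\le g_{12}$ on the lower one. It also gives $g_{12}\ge1/6$. The site at the foot of the step has two extra neighbors, each of which adds at least $2/3$ to $1/G_{aa}$. That site carries one interfacial bond of the cell, so

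$$
\gamma_A\ge\Big(\frac16-\frac1{6+4/3}\Big)-6(g_{12}-g_{13}).
$$

In the random-walk expansion of $G$, each step has total weight at most $0.8$. Closed walks have even length, and those shorter than 22 steps have the same weights in the two flat films. Hence $6(g_{12}-g_{13})\le0.8^{22}/(1-0.8^2)<0.021$, and $\gamma_A>1/33-0.021>0$. ∎

The two theorems complement each other. Theorem 1 allows the AFM, the interface and the value $J_I=-1$ of Ref. [4], but needs a stiff ferromagnet. Theorem 2 allows both films of Ref. [4], but needs weak interfacial exchange. We have not computed the thresholds, so the single point $J_F=5$, $J_I=-1$ is not covered. At $J_I=-1$ we prove that the low-temperature order is noncollinear, without determining its angle. The order of the transition at fixed couplings also remains open.

## Conclusions

For a stiff ferromagnet, the collinear order seen in simulations above the Néel temperature exists in the thermodynamic limit, and its transverse components vanish exactly. With a stepped interface it is separated by a phase transition from the low-temperature state.

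At weak coupling, thermal fluctuations spoil the compensation of the interface. When $\gamma\neq0$, they rotate the ferromagnet from perpendicular to collinear according to (11), far below the Néel temperature. The reorientation temperature then grows linearly with $|J_I|$, opposite to the trend reported at strong coupling in Ref. [4].
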